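\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Conjecture}{Conjecture}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathsf J}
\newcommand{\PT}{\mathsf P}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{S-duality and the Katz-Klemm-Vafa area law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz, Klemm, and Vafa predicted that the BPS index of degree $d$ curves on a
compact Calabi-Yau 3-fold has logarithm of order $d^{3/2}$, the horizon area of
a 5-dimensional black hole. For every Calabi-Yau 3-fold with Picard group $\Z$,
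including the quintic, we prove that a lower bound of this order, in infinitely
many degrees, follows from the S-duality conjecture for sheaves of dimension 2.

The main step is unconditional. We construct a recursion which expresses the
rank 0 Donaldson-Thomas invariants through stable pairs invariants of small
degree, and along which growth estimates propagate. The S-duality conjecture is
not proven here, and the predicted constant is not obtained.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{BPS counts}
Let $X$ be a nonsingular complex projective 3-fold with
$$K_X\cong\OO_X\,,\qquad H^1(\OO_X)=0\,,\qquad \Pic(X)=\Z H\,,$$
where $H$ is ample. Let $\kappa=H^3$. Throughout, $C$ denotes a positive
constant which depends only upon $X$ and may change from line to line.

Let $n_{g,d}$ be the Gopakumar-Vafa invariants of $X$ in genus $g$ and degree
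$d$. The {\em 5-dimensional BPS index} of \cite{KKV} is
$$\Omega(d,j)=\sum_{g\geq0}\binom{2g+2}{g+1+j}\,n_{g,d}\,.$$

Two predictions of \cite{KKV} concern us. The first is a product formula for
the BPS counts of $K3$ surfaces, proven by Pandharipande and Thomas \cite{PT}.
In that case, the index grows only exponentially with the degree. The second
prediction is that curves on a compact 3-fold are numerous enough to account
for the Bekenstein-Hawking entropy of a black hole.

\begin{Conjecture}\label{bh}
As $d\to\infty$, we have\,
$\log|\Omega(d,0)|\sim\frac{2\pi}{3}\sqrt{\frac{2}{\kappa}}\ d^{3/2}$.
\end{Conjecture}

We study the exponent $3/2$. Define
$$\sigma(X)=\limsup_{d\to\infty}\ d^{-3/2}\log\max_j|\Omega(d,j)|\,.$$
Conjecture \ref{bh} implies $\sigma(X)>0$. The difficulty in proving
positivity is cancellation: $\Omega(d,j)$ is a signed count, so producing many
curves gives no lower bound.

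\subsection{Rank 0 classes}\label{classes}
For a numerical $K$-theory class $u$ on $X$, we write
$$e(u)=-\ch_2(u)\cdot H\,,\qquad t(u)=\ch_3(u)\,.$$
A {\em rank 0 class} will always mean a class $v$ of rank 0 with $c_1(v)=kH$ and
$k=k(v)>0$. Its {\em radius} and {\em level} are
$$\rho(v)=\frac{e(v)}{\kappa k}\,,\qquad n(v)=\frac{e(v)^2}{2\kappa k}-t(v)\,.$$
The radius is the negative of the usual slope. Twisting by $\OO_X(-H)$
increases $\rho$ by 1 and fixes $k$ and $n$. For a surface $D\in|kH|$, the
level of $\OO_D$ is $-\kappa k^3/24$.

Let $\J(v)\in\mathbb Q$ be the generalized Donaldson-Thomas invariant \cite{JS}
of Gieseker semistable sheaves of class $v$. It is unchanged by twisting. By
Lemma \ref{bog} below, we may fix $C_0\geq\kappa/24$ so that $\J(v)$ vanishes
unless
$$N(v)=n(v)+C_0k^3\ \geq\ 0\,.$$
Modulo twisting, at most $2\kappa k$ classes with given $k$ have $N$ in a given
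interval of length 1.

\subsection{S-duality}
For $\mu\in\Z/\kappa k\Z$, let
$$h_{k,\mu}(\tau)=\sum_v\J(v)\,
\exp\Big(2\pi i\tau\Big(n(v)-\frac{k\,c_2(X)\cdot H}{24}\Big)\Big)\,.$$
The sum is over classes, modulo twisting, with $k(v)=k$ and
$e(v)-\kappa k^2/2\equiv\mu$. These series form a vector $h_k$ in the Hermitian
space $V_k=\mathbb C^{\kappa k}$.

The S-duality conjecture predicts that $h_k$ is mock modular of weight $-3/2$,
see \cite{MSW,AP}. In Picard rank 1, the holomorphic anomaly equation of the
modular completion is quadratic \cite{AMP}. We state it in integrated form.
Given bilinear maps
$$a_{k_1,k_2}(\gamma):V_{k_1}\times V_{k_2}\to V_k\,,\qquad k=k_1+k_2\,,\quad\gamma\in\Z\,,$$
form the unary theta series
$$\Theta_{k_1,k_2}(z)=\sum_{\gamma\in\Z}a_{k_1,k_2}(\gamma)\,
\exp\Big(\frac{\pi iz\gamma^2}{\kappa kk_1k_2}\Big)\,,$$
and define recursively, for $\tau$ and $\zeta$ in the upper half plane,
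\begin{multline}\label{hae}
H_k(\tau,\zeta)=h_k(\tau)\\
+\sum_{k_1+k_2=k}\int_\zeta^{i\infty}
\frac{\Theta_{k_1,k_2}(z)\big(H_{k_1}(\tau,z),H_{k_2}(\tau,z)\big)}{(-i(\tau+z))^{3/2}}\,dz\,.
\end{multline}

\begin{Conjecture}[S-duality]\label{sd}
The series $h_k$ converge on the upper half plane, and the following hold.
\begin{enumerate}
\item[(a)] For $k\gg0$ and $D\in|kH|$, we have $\J(\OO_D)=\pm\chi(\OO_X(kH))$.
\item[(b)] There exist maps $a_{k_1,k_2}(\gamma)$, with norms bounded by a fixed
polynomial in $k_1+k_2$, for which all the functions
$$\widehat h_k(\tau)=H_k(\tau,-\bar\tau)$$
transform under $SL_2(\Z)$ with weight $-3/2$ and unitary multipliers.
\end{enumerate}
\end{Conjecture}

In \cite{AMP}, the maps $a_{k_1,k_2}(\gamma)$ and the multipliers are given
explicitly. We will not need their values. Part (a) is a theorem when $X$
satisfies the Bogomolov-Gieseker inequality of Bayer, Macr\`i, and Toda in the
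range required in \cite{F}, see also \cite{Toda}. In particular, (a) holds for
the quintic. Part (b) has been tested for small $k$ in \cite{AFKPS,Cyc}.

Our main result is that S-duality forces growth of black hole order.

\begin{Theorem}\label{main}
If $X$ satisfies Conjecture \ref{sd}, then $\sigma(X)>0$. That is, there is a
constant $c>0$ for which
$$\max_j|\Omega(d,j)|\ \geq\ \exp(c\,d^{3/2})$$
in infinitely many degrees $d$.
\end{Theorem}

Theorem \ref{main} falls short of Conjecture \ref{bh}. It is conditional, it
concerns only infinitely many $d$, and it determines neither the constant nor
the spin $j$.

\subsection{The recursion}\label{rec}
The geometric part of the proof is unconditional. Let $\PT(d,m)$ be the stable
pairs invariant \cite{PT1} of $X$ in degree $d$ and Euler characteristic $-m$.
By convention, $\PT(0,m)=\delta_{m,0}$.

Fix a constant $B\geq1$. The {\em size} of a rank 0 class $v$ with $N(v)\geq0$
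is the unique positive solution $R=R(v)$ of
\begin{equation}\label{size}
R^5=k^2\,(N+BR^3)\,.
\end{equation}
Rewriting \eqref{size} as $R^2/k^2=B+N/R^3$, we see that $R\geq k\sqrt B$, and
that for every $R'>0$,
\begin{equation}\label{test}
R(v)\leq R'\quad\Longleftrightarrow\quad k^2(N+BR'^3)\leq R'^5\,.
\end{equation}
Modulo twisting, there are only finitely many classes of bounded size.

\begin{Theorem}\label{recursion}
Let $B$ be sufficiently large, depending only upon $X$. For every rank 0 class
$v$ with $N(v)\geq0$ and size $R$, there is an integer $d$ satisfying
\begin{equation}\label{dsize}
\sqrt{\kappa R^5/k}\ \leq\ d\ \leq\ 3\sqrt{\kappa R^5/k}
\end{equation}
and an identity
$$\J(v)=\sum c\cdot\PT(d',m')\,\J(v_1)\cdots\J(v_l)\,.$$
The sum is over tuples $(v_1,\dots,v_l)$ of rank 0 classes with $l\geq0$ and
$N(v_i)\geq0$, and the numbers $c,d',m'$ depend upon the tuple. At most
$(Cd)^{Cl}$ tuples have length $l$, and
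$$|c|\leq(Cd)^{Cl}\,,\qquad d'\geq0\,,\qquad |m'|\leq Cd^3\,.$$
Every term is of one of the following two types.
\begin{enumerate}
\item[(I)] We have $l=1$, $d'=m'=0$, and
$R(v_1)^5\leq\big(1-\frac1{4k^2}\big)R^5$.
\item[(II)] There are integers $0<\Delta_i<d$ with
$$d'+\sum_{i=1}^l\Delta_i=d\,,\qquad R(v_i)\leq\Big(\frac{\Delta_i}{d}\Big)^{3/8}R\,.$$
\end{enumerate}
\end{Theorem}

When $N$ is of order $k^3$, the degree $d$ is of order $k^2$. Modularity forces
some invariants $\J(v)$ with $N$ of order $k^3$ to be exponentially large in
$k^3$. The exponent $3/2$ comes from comparing these two scales.

\subsection{Past work}
Conjecture \ref{bh} has been tested numerically in \cite{HKMT}, and later by
Halder and Lin \cite{HaL} and by Alexandrov, Klemm, and Pioline \cite{AKP}. The
last two papers compare the index at large spin with the entropy of black
rings, whose states are counted by rank 0 invariants. Our strategy follows that
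picture. We know of no earlier proof that $\sigma(X)>0$ in Picard rank 1, even
assuming modularity.

Relations between rank 0 and rank 1 invariants originate with Denef and Moore
\cite{DM} and Toda \cite{Toda}. The closest precedent for Theorem
\ref{recursion} is the work of Feyzbakhsh and Thomas \cite{FT}, made explicit by
Feyzbakhsh \cite{F}. Assuming the Bogomolov-Gieseker inequality, they express
$\J(v)$ through stable pairs by induction on $k$, after a very large twist. See
\cite{LLPZ} for recent inequalities of the required type. We will use only the
classical Bogomolov inequality.

Induction on $k$ is too costly for our purposes. The terms with a single rank 0
class of multiplicity $k'$ have level roughly $d^2/(2\kappa k')-m$. To exclude
$k'=k+1$ when $N$ is of order $k^3$, the degree $d$ must be of order at least
$k^{5/2}$. The exponent would then be $6/5$. In Theorem \ref{recursion}, classes
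with $k(v_i)>k$ are allowed, and the induction is on the size.

\subsection{Guide to the proof}
The argument has five steps.
\begin{enumerate}
\item[(i)] We define a family of stability conditions for rank 1 sheaves with
2-dimensional torsion. The walls are given by rank 0 classes.
\item[(ii)] Reider's method shows that there are no stable sheaves when $\ch_3$
is large. Wall-crossing then gives relations between $\PT$ and $\J$.
\item[(iii)] Every twist of $v$ appears in such a relation. We choose the twist
so that $v$ is the class of largest size there. Theorem \ref{recursion} follows.
\item[(iv)] Suppose $\sigma(X)$ is very small. We show by induction that
$\log|\J(v)|$ is at most a small multiple of $R(v)^3$, up to lower order terms.
Theorem \ref{recursion} is used when $R/k$ is bounded, and modularity is used
when $R/k$ is large.
\item[(v)] Such a bound is incompatible with the transformation
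$\tau\mapsto-1/\tau$ and the nonvanishing of $\J(\OO_D)$.
\end{enumerate}
Section \ref{prelim} contains two preliminary estimates. Steps (i) and (ii) are
carried out in Section \ref{walls}, and step (iii) in Section \ref{thm2}.
Conjecture \ref{sd} enters only in Sections \ref{modular} and \ref{final}.

\section{Preliminary bounds}\label{prelim}

\subsection{Sheaves of dimension 2}
A pure sheaf $F$ of dimension 2 is {\em semistable} if $\rho(F')\geq\rho(F)$
for every nonzero subsheaf $F'$. This is slope semistability.

\begin{Lemma}\label{bog}
Let $F$ be semistable with $k(F)=k$. Then $n(F)\geq-Ck^3$. If also
$\rho(F)\geq0$, then $h^0(F(sH))\leq Ck(s+k)^2$ for all $s\geq1$.
\end{Lemma}

\begin{proof}
Embed $X$ by a very ample multiple $\ell H$. Let $\pi$ be the projection to
$\PP^2$ from a linear subspace disjoint from the support of $F$. The sheaf
$V=\pi_*F$ is torsion free of rank $r=\ell^2\kappa k$. The remaining
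coordinates act by maps $V\to V(1)$, and the subsheaves of $F$ correspond to
the subsheaves of $V$ preserved by these maps.

If two consecutive Harder-Narasimhan slopes of $V$ differed by more than 1, the
corresponding step of the filtration would be preserved and would destabilize
$F$. Hence all these slopes lie within $r$ of the slope $\mu$ of $V$. The
Bogomolov inequality for the Harder-Narasimhan factors gives
$$\ch_2(V)-\tfrac12r\mu^2\leq\tfrac12r^3\,.$$
By Riemann-Roch, the equality $\chi(V(x))=\chi(F(x\ell H))$ reads
\begin{multline*}
\tfrac r2\big(x+\mu+\tfrac32\big)^2+\ch_2(V)-\tfrac12r\mu^2-\tfrac r8\\
=\tfrac{\kappa k}2\big(\ell x-\rho(F)\big)^2-n(F)+\tfrac k{12}c_2(X)\cdot H\,.
\end{multline*}
Comparing the minimum values proves the first claim. Comparing their locations
gives $\mu=-\rho(F)/\ell-3/2$.

For the second claim, take $V=\pi_*(F(sH))$, so $\mu\leq s$. By the
Grauert-M\"ulich theorem \cite[Chapter 3]{HL}, the restriction of $V$ to a general
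line $L$ is a sum of line bundles of degree at most $s+2r$. Therefore
$$h^0(V)\leq\sum_{i\geq0}h^0(V(-i)|_L)\leq r(s+2r+1)^2\,.\qedhere$$
\end{proof}

We choose $C_0$ in Section \ref{classes} so that $N(F)\geq0$ for every
semistable $F$.

\subsection{Stable pairs}
Define the Laurent series
$$f_d(q)=\sum_g n_{g,d}\,(q+2+q^{-1})^{g-1}=\frac{q^2}{(1+q)^4}\sum_j\Omega(d,j)\,q^j\,.$$
Both sums are finite \cite{DIW}. The GW/P correspondence, proven for all
Calabi-Yau 3-folds by Pardon \cite{Par}, states
\begin{equation}\label{gwp}
\sum_{d,m}\PT(d,m)\,q^{-m}Q^d=\exp\Big(\sum_{d,r\geq1}\frac1r\,f_d\big(-(-q)^r\big)\,Q^{rd}\Big)\,.
\end{equation}

\begin{Lemma}\label{ptbound}
Let $A\geq1$ and $\varepsilon>0$. Suppose $|\Omega(d,j)|\leq Ae^{\varepsilon d^{3/2}}$
for all $d$ and $j$. Then
$$|\PT(d,m)|\leq e^{\varepsilon d^{3/2}}\big(AC(1+d+|m|)\big)^{Cd}\,.$$
\end{Lemma}

\begin{proof}
A subscheme $Z\subset X$ of dimension at most 1 and degree $d$ satisfies
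$\chi(\OO_Z)\geq-Cd^2$, so $\PT(d,m)=0$ for $m>Cd^2$. By inverting \eqref{gwp}
and using the symmetry in $j$, we find $\Omega(d,j)=0$ for $|j|>Cd^2$.

The coefficient of $q^{-m}Q^d$ in the exponent of \eqref{gwp} therefore vanishes
for $m>Cd^2$ and is bounded by $Ae^{\varepsilon d^{3/2}}(C(d+|m|))^C$. Now expand
the exponential. There are at most $2^d$ compositions $d=\sum d_i$, each with at
most $d$ parts and with $\sum d_i^{3/2}\leq d^{3/2}$. In a nonzero term, every
exponent $m_i$ lies between $m-Cd^2$ and $Cd^2$. The bound follows.
\end{proof}

\section{Rank 1 sheaves with torsion}\label{walls}

\subsection{Overview}
We study the walls at which a rank 1 sheaf is destabilized by a quotient of
dimension 2. Only coherent sheaves are involved. The Hall algebra argument is
modeled on Bridgeland's proof of the DT/PT correspondence \cite{Br}.

For a rank 1 class $w$ with $c_1(w)=-aH$, let $a(w)=a$. We denote the invariants
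$e$ and $t$ of the twist $w(aH)$ by $d(w)\in\Z$ and $m(w)\in\Z$. Then
\begin{equation}\label{untwist}
e(w)=d(w)-\tfrac12\kappa a^2\,,\qquad t(w)=m(w)+a\,d(w)-\tfrac16\kappa a^3\,.
\end{equation}
For a rank 1 sheaf $E$, define $b=b(E)$ by
$$E/\Tors(E)\cong I_Z(-bH)\,,\qquad\dim Z\leq1\,.$$
We have $c_1(\Tors E)=(b-a)H$.

\subsection{Stability}
Fix an integer $d\geq1$ and a real number $\rho_0\geq1$ satisfying
\begin{equation}\label{floor}
d\leq\tfrac18\kappa\rho_0^2\,.
\end{equation}
For $\rho\geq\rho_0$, let $\F_\rho$ be the category of sheaves all of whose
nonzero subsheaves have dimension 2 and radius greater than $\rho$. It is closed
under subsheaves and extensions. The additive function
$$\lambda(u)=e(u)-\rho_0\,c_1(u)\cdot H^2$$
is nonnegative on $\F_{\rho_0}$.

A rank 1 class $w$ is {\em small} if $a(w)\geq0$ and $\lambda(w)\leq d$. A rank 1
sheaf $E$ is {\em admissible} if its class is small, $\Tors(E)\in\F_{\rho_0}$, and
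$b(E)\leq\rho_0$. For admissible $E$,
$$d\geq\lambda(E)=\deg Z+\kappa b\big(\rho_0-\tfrac b2\big)+\lambda(\Tors E)\,,$$
so the bound on $b$ improves to
\begin{equation}\label{gap}
0\leq a(E)\leq b(E)\leq\frac{2d}{\kappa\rho_0}\leq\frac{\rho_0}4\,.
\end{equation}
Since $d(E)=\deg Z+e(\Tors E)-\frac\kappa2(b^2-a^2)$, we also have
\begin{equation}\label{dpos}
d\ \geq\ d(E)\ \geq\ \deg Z+\tfrac34\kappa\rho_0\,(b-a)\ \geq\ 0\,.
\end{equation}

\vspace{5pt}
\noindent{\bf Definition.} {\em An admissible sheaf $E$ is $\rho$-stable if
$\Tors(E)\in\F_\rho$ and $E$ has no nonzero quotient $F\in\F_\rho$ with
$k(F)\leq\rho_0/2$.}
\vspace{5pt}

\begin{Lemma}\label{filt}
An admissible sheaf $E$ with $\Tors(E)\in\F_\rho$ has a unique $\rho$-stable
subsheaf $E'$ with $E/E'\in\F_\rho$. Conversely, suppose
$$0\to E'\to E\to F\to0$$
is exact, $E'$ is $\rho$-stable, $F\in\F_\rho$, and the class of $E$ is small.
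Then $E$ is admissible and $\Tors(E)\in\F_\rho$.
\end{Lemma}

\begin{proof}
Call a quotient $E\to F$ {\em short} if $F\in\F_\rho$ and $k(F)\leq\rho_0/2$. Its
kernel $E'$ has small class, has torsion in $\F_\rho$, and satisfies
$$b(E')\leq b(E)+k(F)\leq\rho_0\,.$$
Hence $E'$ is admissible, and \eqref{gap} gives $k(F)\leq a(E')\leq\rho_0/4$.

It follows that the image of $E$ in the direct sum of two short quotients is
short. By purity, a short quotient $F$ with $k(F)$ maximal dominates all the
others. The kernel $E'$ of $F$ is $\rho$-stable, since a nonzero short quotient
of $E'$ would produce a larger short quotient of $E$.

If $E''\subset E$ is $\rho$-stable and $E/E''\in\F_\rho$, then $E/E''$ is short
by \eqref{gap}. So $E'\subset E''$, and $E''/E'\subset F$ is a short quotient of
$E''$. Hence $E''=E'$.

For the converse, $\Tors(E)$ is an extension of a subsheaf of $F$ by
$\Tors(E')$, and $b(E)\leq b(E')$.
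\end{proof}

\subsection{Vanishing}
We bound $\ch_3$ for stable sheaves in two stages. The first uses the method of
Reider \cite{Re}.

\begin{Lemma}\label{reider}
If $E$ is $\rho_0$-stable, then $t(E)\leq C\rho_0^3$.
\end{Lemma}

\begin{proof}
Choose an integer $s$ with $2\rho_0\leq s\leq3\rho_0$. We claim $H^2(E(sH))=0$.
Otherwise, Serre duality provides a nonsplit extension
$$0\to\OO_X(-sH)\to G\to E\to0\,.$$
The torsion of $G$ injects into $\Tors(E)$. Dividing by it gives a nonsplit
extension
$$0\to\OO_X(-sH)\to G_1\to E_1\to0$$
with $G_1$ torsion free. Here $E_1$ is a quotient of $E$, and
$$0\leq a_1=a(E_1)\leq b(E_1)=b(E)\leq\tfrac14\rho_0\,,\qquad e(E_1)\leq d\,.$$
By \eqref{floor},
$$\big(c_1(G_1)^2-4\ch_2(G_1)\big)\cdot H=\kappa(s+a_1)^2-2\kappa s^2+4e(E_1)<0\,.$$
The Bogomolov inequality shows $G_1$ is slope unstable. We obtain an exact
sequence
$$0\to G'\to G_1\to G''\to0$$
where $G'$ and $G''$ are torsion free of rank 1, with first Chern classes
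$-\alpha H$ and $-\beta H$ satisfying $\alpha+\beta=s+a_1$ and $\alpha<\beta$. In
particular,
$$\beta>0\,,\qquad s-\alpha>\tfrac12(s-a_1)\geq\tfrac78\rho_0\,.$$

If the map $\OO_X(-sH)\to G''$ were zero, $G'/\OO_X(-sH)$ would be a torsion
subsheaf of $E_1$ of multiplicity $s-\alpha>b(E_1)$, which is impossible. So the
map is injective. Its cokernel $F=E_1/G'$ is nonzero, since the extension does
not split.

A nonzero subsheaf of $F$ has the form $I_{Z'}(-\beta'H)/\OO_X(-sH)$ with
$\beta\leq\beta'<s$. It has dimension 2 and radius at least $(s+\beta')/2>\rho_0$.
Hence $F\in\F_{\rho_0}$. Let $k=k(F)=s-\beta=\alpha-a_1$. The two descriptions of
$F$ give
$$\tfrac\kappa2(s^2-\beta^2)\ \leq\ e(F)\ \leq\ d+\tfrac\kappa2\alpha^2\,.$$
After rearranging,
$$\kappa k(s-\alpha)\leq d+\tfrac\kappa2a_1^2\leq\tfrac5{32}\kappa\rho_0^2\,.$$
Thus $k<\rho_0/2$, contradicting the stability of $E$. The claim is proven.

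By the claim and Lemma \ref{bog}, applied to the Harder-Narasimhan factors of
$\Tors(E)$,
$$\chi(E(sH))\leq h^0(E(sH))\leq C\rho_0^3\,.$$
On the other hand,
$$\chi(E(sH))=t(E)-s\,e(E)-\tfrac12\kappa as^2+\tfrac16\kappa s^3+\tfrac{s-a}{12}c_2(X)\cdot H\,.$$
Since $e(E)\leq d$, the result follows from \eqref{floor} and \eqref{gap}.
\end{proof}

The coefficient $\frac12$ in the next bound will be essential in Section
\ref{thm2}.

\begin{Proposition}\label{halphen}
Suppose $\vartheta=(d/\rho_0^2)^{1/5}$ is sufficiently small. For
$\rho\geq\rho_0$, the class $w$ of a $\rho$-stable sheaf satisfies
\begin{equation}\label{support}
d(w)\geq0\,,\qquad m(w)\leq\big(\tfrac12+C\vartheta\big)\,\rho\,d(w)\,.
\end{equation}
\end{Proposition}

\begin{proof}
Let $E$ be $\rho$-stable, and write $a=a(E)$ and $d'=d(E)$. By \eqref{dpos},
$0\leq d'\leq d$. If $d'=0$, then $E(aH)$ is the ideal sheaf of a finite
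subscheme, and $m(E)\leq0$.

Assume $d'\geq1$, and let
$$\rho'=\sqrt{d'/\vartheta}\ \leq\ \vartheta^2\rho_0\,.$$
The pair $(d',\rho')$ satisfies \eqref{floor}. The Harder-Narasimhan factors of
the torsion of $E(aH)$ have radius greater than $\rho-a\geq\rho'$. By
\eqref{dpos}, $b(E(aH))\leq2d'/(\kappa\rho_0)\leq\rho'$. Hence $E(aH)$ is
admissible for $(d',\rho')$. Lemma \ref{filt} for this pair gives
$$0\to E'\to E(aH)\to F\to0$$
with $E'$ $\rho'$-stable and $F\in\F_{\rho'}$. By Lemma \ref{reider},
$$t(E')\leq C\rho'^3\leq C\vartheta\rho_0d'\,.$$

Let $k=k(F)=a(E')$. By \eqref{gap} and \eqref{dpos},
$$k\leq\frac{2d'}{\kappa\rho'}\leq\rho'\,,\qquad
e(F)=d'-d(E')+\tfrac12\kappa k^2\leq(1+2\vartheta)d'\,.$$
The Harder-Narasimhan factor of $F$ of largest radius is a quotient of $E(aH)$
of multiplicity at most $\rho_0/2$. Since $E$ is $\rho$-stable, every factor
$F_i$ therefore has radius at most $\rho$. Lemma \ref{bog} gives
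$$t(F_i)\leq\tfrac12\rho\,e(F_i)+C_0k(F_i)^3\,.$$
Adding these bounds, we obtain
$m(E)=t(E')+t(F)\leq(\frac12+C\vartheta)\rho d'$.
\end{proof}

\subsection{Wall-crossing}
For a small class $w$, let
$$p(w)=\PT(d(w),m(w))\quad\text{if }a(w)\leq\rho_0\text{ and }d(w)\geq0\,,$$
and let $p(w)=0$ otherwise. We assume $\vartheta$ is as in Proposition
\ref{halphen}.

\begin{Proposition}\label{wcf}
There are numbers $p_\rho(w)$, for $\rho\geq\rho_0$ and small $w$, which vanish
unless \eqref{support} holds and which satisfy
\begin{equation}\label{wcfeq}
p_\rho(w)=p(w)+\sum_{\rho'>\rho}\ \sum_{l\geq1}\ \sum_{v_1,\dots,v_l}
\frac{\pm1}{l!}\ p_{\rho'}(w_l)\prod_{i=1}^l\chi(v_i,w_i)\,\J(v_i)\,.
\end{equation}
The $v_i$ are rank 0 classes of radius $\rho'$, and $w_i=w-v_1-\dots-v_i$. The
sum is finite, and $p_\rho(w)=0$ if $a(w)>\rho_0$.
\end{Proposition}

\begin{proof}
We use Joyce's Hall algebra of $\operatorname{Coh}(X)$, writing subobjects on
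the left. Multiplication by sheaves in $\F_{\rho_0}$ does not increase $a$ and
does not decrease $\lambda$. We may therefore work modulo rank 1 classes which
are not small.

Let $\mathcal I$, $\mathcal P_\rho$, and $\F_\rho$ denote the elements defined by
the admissible torsion free sheaves, the $\rho$-stable sheaves, and the category
$\F_\rho$. Let $\mathcal S_\rho$ be defined by zero together with the semistable
sheaves of radius $\rho$.

A small class has only finitely many decompositions into the class of an
admissible torsion free sheaf and classes of semistable sheaves of radius
greater than $\rho_0$. Indeed, $c_1$ and $\lambda$ are bounded on the summands,
and $t$ is then bounded above on each summand by Lemma \ref{bog} and the
inequality $\chi(\OO_Z)\geq-C(\deg Z)^2$. Each summand moves in a bounded family
\cite[Chapter 3]{HL}. So admissible sheaves of a fixed class are bounded. The
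$\rho$-stable ones form the complement of the images of finitely many
constructible subsets of relative Quot schemes. All the products below are thus
defined and finite in each class.

By Lemma \ref{filt},
$$\F_\rho*\mathcal I=\mathcal P_\rho*\F_\rho\,,$$
since both sides describe the admissible sheaves with torsion in $\F_\rho$. By
the Harder-Narasimhan filtration, $\F_\rho$ is the product of the
$\mathcal S_{\rho'}$ for $\rho'>\rho$ in increasing order. Hence
\begin{equation}\label{hall}
\mathcal P_\rho=\Big(\prod_{\rho'>\rho}\exp\big(\operatorname{ad}\log\mathcal S_{\rho'}\big)\Big)\,\mathcal I\,.
\end{equation}

The components of $\mathcal I$ and $\log\mathcal S_{\rho'}$ are supported on
virtual indecomposables \cite[Theorem 3.11]{JS}. By \cite[Theorem 5.14]{JS}, such
elements admit a Lie algebra homomorphism to the algebra with basis $x_u$ and
bracket
$$[x_u,x_{u'}]=(-1)^{\chi(u,u')}\chi(u,u')\,x_{u+u'}\,.$$
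The Euler form vanishes on rank 0 classes of equal radius, so slope and Gieseker
stability yield the same invariants. The image of $\log\mathcal S_{\rho'}$ is
therefore $-\sum_{\rho(v)=\rho'}\J(v)x_v$.

Let $T$ be the operator on rank 1 classes which lowers $t$ by 1. It commutes with
every $\operatorname{ad}x_v$, since a rank 0 class pairs trivially with the class
of a point. By the DT/PT correspondence \cite{Br}, the image of $\mathcal I$ is
$$-\mathsf M(T)\sum_wp(w)\,x_w\,,$$
where $\mathsf M(T)\in1+T\,\Z[[T]]$ is the degree 0 Donaldson-Thomas series.
Define $p_\rho(w)$ by writing the image of $\mathcal P_\rho$ as
$-\mathsf M(T)\sum_wp_\rho(w)x_w$.

If $p_\rho(w)\neq0$, there is a $\rho$-stable sheaf with the same $a$ and $e$ as
$w$ and with $t\geq t(w)$. Then $a(w)\leq\rho_0$, and \eqref{support} follows from
Proposition \ref{halphen}. We obtain \eqref{wcfeq} by cancelling $\mathsf M(T)$
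in the image of \eqref{hall} and grouping the terms by the smallest radius which
occurs.
\end{proof}

\section{Theorem \ref{recursion}}\label{thm2}

\subsection{Strategy}
Fix $v$ with invariants $k$, $N\geq0$, and $R$. We will apply Proposition
\ref{wcf} to the rank 1 class
$$w_0=v+[\OO_X(-kH)]$$
after replacing $v$ by a suitable twist. In this section, $o(1)$ denotes a
quantity which tends to 0 as $B\to\infty$, {\em uniformly} in $v$ and in all the
other classes which occur.

\subsection{Choice of twist}
Let $\rho=\rho(v)$. The class $w_0$ has $a(w_0)=0$ and
$$d=d(w_0)=\kappa k\big(\rho-\tfrac k2\big)\,,\qquad m=m(w_0)=t(v)-\tfrac16\kappa k^3\,.$$
Twisting $v$ changes $d$ by multiples of $\kappa k$. Define
$$W_0=\frac{R^5}{k^2}\,,\qquad W=m-BR^3\,,\qquad C_1=C_0-\frac\kappa{24}\geq0\,,$$
and consider the polynomial
$$G(z)=\frac{d^2}{2\kappa}\,z-Wz^2+\frac d2\,z^3+C_1z^5\,.$$
If $v'=w_0-[\OO_X(-k'H)]$, a direct calculation shows
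\begin{equation}\label{single}
k'^2\big(N(v')+BR^3\big)=G(k')\,.
\end{equation}
In particular, $G(k)=R^5$ for every twist. Using this equation to eliminate $W$,
we find
$$G'(k)=2kW_0-\frac{d^2}{2\kappa}+\frac{dk^2}2+3C_1k^4\,.$$
The right side has a unique positive root $d_*$ as a function of $d$. Since
$W_0\geq B^{5/2}k^3$, we have $d_*=(2+o(1))\sqrt{\kappa kW_0}$.

{\em We choose the twist of $v$ so that $|d-d_*|\leq\kappa k$.} For large $B$,
the bounds \eqref{dsize} hold, and
\begin{equation}\label{scales}
\begin{gathered}
k=o(1)\rho\,,\qquad d=(1+o(1))\,\kappa k\rho\,,\qquad |G'(k)|\leq2kd\,,\\
W_0=\big(\tfrac14+o(1)\big)\,d\rho\,,\qquad W=(1+o(1))\,W_0\,.
\end{gathered}
\end{equation}

\begin{Lemma}\label{concave}
Let $B$ be large and $0\leq z\leq4k$. Then
$$G(z)\leq\Big(1+\frac{o(1)}d\Big)R^5\,.$$
If moreover $|z-k|\geq1$, then $G(z)\leq\big(1-\frac1{4k^2}\big)R^5$.
\end{Lemma}

\begin{proof}
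By \eqref{scales}, $G''=-(2+o(1))W_0$ on $[0,4k]$. Hence
$$G(z)\leq R^5+2kd\,|z-k|-\tfrac12W_0(z-k)^2\,.$$
The maximum of the right side is $R^5(1+2d^2/W_0^2)$, and
$$2d^2/W_0^2=(32+o(1))/\rho^2=o(1)/d\,.$$
Since $kd=o(1)W_0$, the right side is at most $R^5-W_0/4$ when $|z-k|\geq1$.
\end{proof}

\subsection{The relation}
Let $\rho_0=\rho/3$. Then $d/\rho_0^2=o(1)$, so Proposition \ref{wcf} applies to
the pair $(d,\rho_0)$ with $\vartheta=o(1)$. We have
$$m\geq W=\big(\tfrac34+o(1)\big)\rho_0d\,,$$
which violates \eqref{support}. Therefore $p_{\rho_0}(w_0)=0$.

Expand $p_{\rho_0}(w_0)$ by \eqref{wcfeq}, discard the terms which violate
\eqref{support}, and repeat with the remaining terms. The process ends since $a$
increases at each stage. We obtain
\begin{equation}\label{relation}
0=\sum c(v_1,\dots,v_l)\ p(w_l)\,\J(v_1)\cdots\J(v_l)\,,
\end{equation}
where $w_i=w_0-v_1-\dots-v_i$ and
$|c(v_1,\dots,v_l)|\leq\prod_i|\chi(v_i,w_i)|$.

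We denote the invariants of $v_i$ by $k_i,e_i,t_i,\rho_i,N_i$, and write
$$a_i=a(w_i)=k_1+\dots+k_i\,.$$
Every nonzero term of \eqref{relation} has the following properties:
\begin{enumerate}
\item[(i)] $\rho_0<\rho_1\leq\dots\leq\rho_l$, and all $N_i\geq0$,
\item[(ii)] $d(w_l)\geq0$, and $a_l\leq2d/(\kappa\rho_0)=o(1)\rho_0$,
\item[(iii)] if $j$ is the last index with a given radius, then
$$m(w_j)\leq\big(\tfrac12+o(1)\big)\rho_j\,d(w_j)\,.$$
\end{enumerate}
The bound on $a_l$ follows as in \eqref{gap} from $p(w_l)\neq0$.

The tuple $(v)$ occurs in \eqref{relation} with $p(w_1)=1$ and coefficient
$\pm\chi(v(kH))$. By \eqref{scales},
$$\chi(v(kH))=t(v)-k\,e(v)+\tfrac12\kappa k^3+\tfrac k{12}c_2(X)\cdot H=(1+o(1))\,m$$
is a positive integer. Solving \eqref{relation} for $\J(v)$ gives the identity of
Theorem \ref{recursion}, with $d'=d(w_l)$ and $m'=m(w_l)$.

\subsection{Sizes}
For a nonzero term of \eqref{relation}, define
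\begin{equation}\label{delta}
\Delta_i=d(w_{i-1})-d(w_i)=\kappa k_i\big(\rho_i-\tfrac12k_i-a_{i-1}\big)=(1+o(1))\,e_i\,.
\end{equation}
These are positive integers with $d'+\sum\Delta_i=d$.

In particular, $l$, $a_i$, and $e_i$ are at most $Cd$. The numbers $t_i$ and
$t(w_l)$ are at most $Cd^2$ and have positive sum, so their absolute values are
at most $Cd^3$. The bounds of Theorem \ref{recursion} on the number of tuples, on
$c$, and on $m'$ follow. It remains to establish the two types.

Suppose first $l=1$ and $\Delta_1=d$. Then $d'=0$, so $m'=0$ and
$w_1=[\OO_X(-k_1H)]$. We have $k_1\leq4k$ by \eqref{delta}, and $k_1\neq k$ unless
$v_1=v$. By \eqref{single}, Lemma \ref{concave}, and \eqref{test}, every such term
other than $(v)$ is of type (I).

In all the other terms, $\Delta_i\leq d-1$ for every $i$. The next result shows
that they are of type (II), and so completes the proof of Theorem
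\ref{recursion}.

\begin{Lemma}
Let $B$ be large. If $x=\Delta_i/d\leq1-1/d$, then $R(v_i)\leq x^{3/8}R$.
\end{Lemma}

\begin{proof}
Let $j$ be the last index with $\rho_j=\rho_i$. By \eqref{untwist}, (ii), and
(iii),
$$t(w_j)\leq\big(\tfrac12+o(1)\big)\rho_i\,d(w_j)-\tfrac16\kappa k_i^3\,.$$
For $s\leq j$, properties (i) and (ii) give
$$t_s\leq\tfrac12\rho_se_s+C_0k_s^3\leq\big(\tfrac12+o(1)\big)\rho_i\Delta_s\,.$$
We use these bounds for $s\neq i$ in the equation $m=t_1+\dots+t_j+t(w_j)$ to find
$$t_i\geq m+\tfrac16\kappa k_i^3-\big(\tfrac12+o(1)\big)\rho_i\,(d-\Delta_i)\,.$$
Let $\Delta=e_i-\frac12\kappa k_i^2$. By the definition of $N_i$,
\begin{multline}\label{key}
k_i^2(N_i+BR^3)\ \leq\ \frac{\Delta^2k_i}{2\kappa}+\big(\tfrac12+o(1)\big)k_i^2\rho_i\,(1-x)\,d\\
-Wk_i^2+\frac\Delta2k_i^3+C_1k_i^5\,.
\end{multline}

By \eqref{delta}, we have $\Delta=\Delta_i+\kappa k_ia_{i-1}$ and
$$k_i\leq(1+o(1))\frac{xd}{\kappa\rho_0}\,,\qquad
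a_{i-1}\leq(1+o(1))\frac{(1-x)d}{\kappa\rho_0}\,.$$
Since $d/\rho_0^2=o(1)$, we obtain
$$0<\Delta\leq xd\,\big(1+o(1)(1-x)\big)\,,\qquad k_i\rho_i=(1+o(1))\frac{xd}\kappa\,.$$
Let
$$y=x\Big(1+\frac{1-x}{50}\Big)\leq1\,.$$
For large $B$, we have $\Delta\leq d$, and the first two terms on the right side
of \eqref{key} have sum at most
$$\frac{k_id^2}{2\kappa}\Big(x+o(1)\,x(1-x)\Big)\leq\frac{k_id^2}{2\kappa}\,y\,.$$
Substitute $k_i=yz$. Then $z\leq k_i/x\leq4k$, and \eqref{key} yields
$$k_i^2(N_i+BR^3)\leq y^2G(z)\,.$$
By Lemma \ref{concave} and the inequality $1/d\leq1-x$,
$$k_i^2(N_i+BR^3)\leq x^2\Big(1+\frac{1-x}{50}\Big)^3R^5\leq x^{2-3/50}R^5\leq x^{15/8}R^5\,.$$
We conclude by applying \eqref{test} with $R'=x^{3/8}R\leq R$.
\end{proof}

\section{Modular estimates}\label{modular}

\subsection{Overview}
From now on, we assume Conjecture \ref{sd}. We derive an upper bound and a lower
bound for the rank 0 invariants. Both are versions of Cardy's comparison of
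$\tau$ with $-1/\tau$, applied to these series in \cite{MSW}. We need them to be
uniform in $k$, while the depth of the mock modular form $h_k$ grows with $k$.

For a sequence of nonnegative numbers $f_1,f_2,\dots$, let
$$[f]_k=\max_{k_1+\dots+k_l=k}\ f_{k_1}\cdots f_{k_l}\,.$$
We have $[f]_j[f]_{j'}\leq[f]_{j+j'}$.

\subsection{The anomaly}
The following inequality is our only use of part (b) of Conjecture \ref{sd}.

\begin{Lemma}\label{transform}
Let $\tau$ and $\tau'$ be $SL_2(\Z)$-equivalent, with imaginary parts $y$ and
$y'$. Then
$$|h_k(\tau)|\leq\Big((Ck)^C\big(1+\tfrac1y\big)\big(1+\tfrac1{y'}\big)\big(1+\tfrac y{y'}\big)\Big)^k\,\big[\,|h(\tau')|\,\big]_k\,.$$
\end{Lemma}

\begin{proof}
Let $u_j$ be the supremum of $|H_j(\tau,\zeta)|$ over the vertical ray from
$-\bar\tau$ to $i\infty$. The values at the two ends of the ray are
$\widehat h_j(\tau)$ and $h_j(\tau)$. For $k_1+k_2\leq k$, the norm of
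$\Theta_{k_1,k_2}(z)$ is at most $(Ck)^C(1+(\im z)^{-1/2})$. By \eqref{hae},
$$u_j\leq f_j+\Lambda\sum_{j_1+j_2=j}u_{j_1}u_{j_2}\,,\qquad\Lambda=(Ck)^C\big(1+\tfrac1y\big)\,,$$
for all $j\leq k$, where $f$ is either of the sequences $|h(\tau)|$ and
$|\widehat h(\tau)|$. With $K=1+k\Lambda$, induction on $j$ gives
$u_j\leq K^{j-1}[f]_j$. Hence
$$|h_j(\tau)|\leq K^{j-1}\big[\,|\widehat h(\tau)|\,\big]_j\,,\qquad
|\widehat h_j(\tau)|\leq K^{j-1}\big[\,|h(\tau)|\,\big]_j\,.$$
Apply the first inequality at $\tau$, then the modular relation
$$|\widehat h_j(\tau)|=(y/y')^{3/4}\,|\widehat h_j(\tau')|\,,$$
and finally the second inequality at $\tau'$.
\end{proof}

Fix $C_2$ so that the exponent of $v$ in $h_k$ differs from $N(v)$ by at most
$C_2k^3$.

\subsection{Upper bound}
The invariants of large level are controlled by those of level $O(k^3)$.

\begin{Proposition}\label{upper}
There is a constant $M_1$, depending only upon $X$, with the following property.
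Let $Z_j$ be the sum of $|\J(v')|$ over the classes, modulo twisting, with
$k(v')=j$ and $N(v')\leq M_1j^3$. Then, for all $v$ with $N\geq0$,
$$|\J(v)|\leq\exp\Big(C\sqrt{k^3(N+k^3)}\Big)\,[Z]_k\,.$$
\end{Proposition}

\begin{proof}
Let $Y_j$ be the sum of $|\J(v')|\,e^{-\pi N(v')}$ over all classes with
$k(v')=j$, modulo twisting. It is finite since $h_j$ converges. For
$y'=\im\tau'\geq\frac12$,
$$|h_j(\tau')|\leq e^{2\pi C_2j^3y'}\,Y_j\,.$$
A point $\tau$ with $y=\im\tau\leq1$ is equivalent to a point $\tau'$ with
$\max(y,\frac12)\leq y'\leq1/y$. By Lemma \ref{transform},
$$|h_k(\tau)|\leq e^{Ck^3/y}\,[Y]_k\,.$$
Extracting a Fourier coefficient at $y=\sqrt{k^3/(N+k^3)}$ gives
\begin{equation}\label{cardy}
|\J(v)|\leq\exp\Big(C\sqrt{k^3(N+k^3)}\Big)\,[Y]_k\,.
\end{equation}

Insert \eqref{cardy} in the terms of $Y_k$ with $N>M_1k^3$. For $M_1$
sufficiently large, independently of $k$, we obtain
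$$Y_k\leq Z_k+\tfrac12[Y]_k\,.$$
If $[Y]_k=Y_k$, then $[Y]_k\leq2Z_k$. Otherwise, $[Y]_k=[Y]_j[Y]_{k-j}$ for some
$0<j<k$. By induction, $[Y]_k\leq2^k[Z]_k$, and the result follows from
\eqref{cardy}.
\end{proof}

\subsection{Lower bound}

\begin{Proposition}\label{lower}
There is a constant $\delta>0$ for which $|\J(v)|\,e^{-\delta(k^3+N)}$ is
unbounded.
\end{Proposition}

\begin{proof}
Fix $T\geq1$ with
$$\frac{\pi\kappa T}{12}>1+2\pi C_2\,,$$
and let $\delta=1/T$. Suppose $|\J(v)|\leq A_1e^{\delta(k^3+N)}$ for all $v$.
Summing the series, we find a constant $A_2$ with
$$|h_j(\tau')|\leq A_2\,j\,e^{(1+2\pi C_2)j^3}\qquad\text{for}\quad\frac1{2T}\leq\im\tau'\leq1\,.$$

Every $\tau$ with $\im\tau=T$ is equivalent to such a point $\tau'$: translate
until $|\operatorname{Re}\tau|\leq\frac12$, and take $\tau'=-1/\tau$. By Lemma
\ref{transform},
$$\log\sup_{\im\tau=T}|h_k(\tau)|\leq(1+2\pi C_2)k^3+O(k\log k)\,.$$
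However, part (a) of Conjecture \ref{sd} gives $|\J(\OO_D)|\geq1$ for $k\gg0$.
This single Fourier coefficient shows
$$\log\sup_{\im\tau=T}|h_k(\tau)|\geq\frac{\pi\kappa T}{12}k^3-O(k)\,.$$
For large $k$, the two estimates contradict the choice of $T$.
\end{proof}

\section{The area law}\label{final}

\subsection{Constants}
Fix $B$ as in Theorem \ref{recursion}. By \eqref{size}, either $R^2\leq2Bk^2$ or
$R^5\leq2k^2N$. Hence there is a constant $C_3$ with
\begin{equation}\label{cube}
R(v)^3\leq C_3\,(k^3+N)\,.
\end{equation}
Also, $N\leq M_1k^3$ implies $R(v)\leq M_2k$, where $M_2=\sqrt{B+M_1}$.

With $\delta$ as in Proposition \ref{lower}, let $\eta=\delta/(2C_3)$. Let
$M\geq2M_2$ be a large constant, specified in Case 1 below in terms of $X$ and
$\eta$ only. Define
$$\varepsilon=\frac\eta{16}\,\big(3\sqrt{\kappa M}\,\big)^{-3/2}\,.$$
We will prove $\sigma(X)\geq\varepsilon$.

\subsection{Induction on the size}

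\begin{Proposition}\label{induction}
Suppose $|\Omega(d,j)|\leq Ae^{\varepsilon d^{3/2}}$ for some $A\geq1$ and all $d$
and $j$. Then there is a constant $L\geq0$ for which
\begin{equation}\label{claim}
|\J(v)|\leq\exp\big(\eta R(v)^3+LR(v)^{8/3}\big)
\end{equation}
for all rank 0 classes $v$ with $N(v)\geq0$.
\end{Proposition}

\begin{proof}
An integer $k_0$, independent of $L$, will be specified in Case 2. Choose $L$ so
that \eqref{claim} holds for the finitely many classes, modulo twisting, with
$k<k_0$ and $R\leq Mk$. We proceed by induction on the size. Let $v$ have size
$R$, and assume \eqref{claim} for all classes of smaller size.

\vspace{5pt}
\noindent{\em Case 1: $R>Mk$.} For $j\leq k$, the classes which contribute to
$Z_j$ have size at most $M_2j<R$, and there are at most $Cj^4$ of them. Since
$M_2k\leq R/2$, the induction hypothesis gives
$$[Z]_k\leq\exp\big(Ck^3+\tfrac18\eta R^3+LR^{8/3}\big)\,.$$
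By \eqref{size}, $k^3N\leq kR^5\leq R^6/M$. Proposition \ref{upper} then yields
$$|\J(v)|\leq\exp\big((CM^{-1/2}+\tfrac18\eta)R^3+LR^{8/3}\big)\,.$$
We choose $M$ with $CM^{-1/2}\leq\eta/2$, and \eqref{claim} follows.

\vspace{5pt}
\noindent{\em Case 2: $R\leq Mk$ and $k\geq k_0$.} We apply Theorem
\ref{recursion}. All the classes $v_i$ which occur have size less than $R$. By
\eqref{dsize},
$$k^2\leq d\leq3\sqrt{\kappa M}\,R^2\,,$$
and therefore
\begin{equation}\label{gain}
\frac{\eta R^3}{8k^2}\ \geq\ \frac{\eta R^3}{8d}\ \geq\ 2\varepsilon\sqrt d\,.
\end{equation}
Let $\Phi$ denote the right side of \eqref{claim} for $v$.

In a term of type (I), $R(v_1)^3\leq(1-\frac1{8k^2})R^3$. By \eqref{gain}, these
terms contribute at most
$$(Cd)^Ce^{-2\varepsilon\sqrt d}\ \Phi\,.$$

For a term of type (II), let $s=d-\max_i\Delta_i$, with $s=d$ if $l=0$. Then
$$1\leq s\leq d\,,\qquad l\leq2s\,,\qquad d'\leq s\,.$$
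Since $\sum\Delta_i\leq d$, we have $\sum_iR(v_i)^{8/3}\leq R^{8/3}$ and
$$\sum_iR(v_i)^3\leq R^3\sum_i\Big(\frac{\Delta_i}d\Big)^{9/8}
\leq\Big(1-\frac sd\Big)^{1/8}R^3\leq\Big(1-\frac s{8d}\Big)R^3\,.$$
By the induction hypothesis and \eqref{gain},
$$|\J(v_1)\cdots\J(v_l)|\leq e^{-2\varepsilon s\sqrt d}\ \Phi\,.$$
By Lemma \ref{ptbound},
$$|\PT(d',m')|\leq e^{\varepsilon s\sqrt d}\,(ACd)^{Cs}\,.$$
The number of terms with given $s$, and the coefficient of each, are bounded by
$(Cd)^{Cs}$. Adding the contributions of both types, we find
$$|\J(v)|\ \leq\ \Phi\cdot\sum_{s\geq1}\Big((ACd)^Ce^{-\varepsilon\sqrt d}\Big)^s\,.$$
Since $d\geq k_0^2$, the sum is at most 1 if $k_0$ is sufficiently large. This
choice of $k_0$ depends upon $X$, $A$, and $\varepsilon$, but not upon $L$. The
induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose $\sigma(X)<\varepsilon$. Then the hypothesis of Proposition
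\ref{induction} holds for some $A$. The function $LR^{8/3}-\eta R^3$ is bounded
above for $R>0$. By \eqref{claim} and \eqref{cube}, there is a constant $A_1$ with
$$|\J(v)|\leq A_1e^{2\eta R(v)^3}\leq A_1e^{\delta(k^3+N)}$$
for all $v$ with $N(v)\geq0$. This contradicts Proposition \ref{lower}. Hence
$\sigma(X)\geq\varepsilon>0$. \qed

\end{document}
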